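\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\bG{\mathbf G}
\def\bH{\mathbf H}
\def\bA{\mathbf A}
\def\bS{\mathbf S}
\def\bT{\mathbf T}
\def\a{\mathfrak a}
\def\s{\mathfrak s}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cY{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title[On branching multiplicities]{On branching multiplicities of finite reductive groups and their Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

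\section{Introduction}

Let $\bG$ be a connected reductive group over a finite field $\F_q$ and let
$G=\bG(\F_q)$; the same convention applies to other groups.
Fix a maximal split torus $\bA\subset\bG$. Its centralizer $\bT$ is a maximal
torus of a Borel subgroup $\mathbf B=\bT\mathbf U$ defined over $\F_q$.
Put $N=N_G(\bA)$ and let $W=N/T$ be the Weyl group.
All representations will be complex and finite-dimensional.
By deformation of the Hecke algebra, every irreducible $W$-module $E$ gives an
irreducible constituent $\rho(E)=\rho_G(E)$ of $\C[G/B]$
(see e.g.~\cite[Ch.~10]{Ca}). These are the unipotent principal series
representations. More generally, the irreducible constituents of $\C[G/U]$
are labelled by the irreducible $N$-modules \cite{Yo}.
We normalize this labelling in \S1, and extend $\rho$ additively to all $N$-modules.

The deformation itself carries no information about tensor products.
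Nevertheless, for $\bG=GL_n$ E.~Letellier \cite[\S1.2]{Le} proved that
\begin{equation}\label{let}
\dim\bigl(\rho(E_1)\otimes\dots\otimes\rho(E_k)\bigr)^G\ \ge\
\dim(E_1\otimes\dots\otimes E_k)^W
\end{equation}
for all $W$-modules $E_i$. Indeed, he showed that the left side is a polynomial
in $q$ with non-negative coefficients, and that the Kronecker coefficient on the
right contributes to its constant term. This inequality is what relates the Saxl
conjecture to unipotent characters \cite{LN}.
Its proof uses symmetric functions and quiver varieties (see also \cite{Sc}),
which are special to type $A$. For other types, Hiss and L\"ubeck \cite{HL}
computed tensor products in small rank. Nam \cite{Na} recently found formulas
for products of unipotent almost characters of split groups, and discussed when
these multiplicities vanish; in general almost characters are not characters
of representations. As far as I know, the question whether \eqref{let} holds for
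arbitrary $\bG$ has remained open. We show that it does, and that the same
holds in every branching problem.

Let $\bH\subset\bG$ be a closed connected reductive $\F_q$-subgroup with a maximal
split torus $\bS$, and choose $\bA\supset\bS$. Put $N_H=N_H(\bS)$.
Let $L'$ be the subgroup generated by the unipotent elements of the Levi subgroup
$L=Z_G(\bS)$, and let $N_0=N\cap L'$. We have $L=L'T$, and the maximal split tori
of $Z_\bG(\bS)$ are conjugate under $L$. So any $h\in N_H$ can be written as $gn$
with $g\in L'$, $n\in N$, and $n$ is unique modulo $N_0$.
Letting $h$ act as $n$, we make $E^{N_0}$ an $N_H$-module for any $N$-module $E$.
Call $\bS$ \emph{regular} if $Z_\bG(\bS)=\bT$. In this case $N_0=1$,
$N_H\subset N$, and we are simply restricting $E$ to $N_H$.

\begin{theorem}
For any $q$, any $\bH\subset\bG$ as above and any $N$-module $E$, the restriction
of $\rho_G(E)$ to $H$ contains a submodule isomorphic to $\rho_H(E^{N_0})$.
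\end{theorem}

The diagonal embedding $\bG\subset\bG^k$ gives the following.

\begin{corollary}
For any $N$-modules $E_1,\dots,E_k$, the $G$-module
$\rho(E_1)\otimes\dots\otimes\rho(E_k)$ contains $\rho(E_1\otimes\dots\otimes E_k)$.
In particular, \eqref{let} holds for every connected reductive group, split or not,
over every finite field.
\end{corollary}

For instance, the Steinberg module occurs in $\rho(E)\otimes\rho(E\otimes\mathrm{sgn})$
for each irreducible $W$-module $E$. The inequality can be strict, as the tensor
cube of the Steinberg module of $PGL_2(\F_q)$ shows.

It is tempting to prove the Theorem by ``putting $q=1$'' in the Hecke module
$\C[H\backslash G/B]$. Such a specialization is available if $\bH$ has finitely
many orbits on the flag variety (cf.~\cite{Kn}), but in general the dimension of this
module grows with $q$. We work instead with the rank of an averaging operator whose
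size is fixed. Even then semicontinuity alone does not suffice, because the
rank could drop at the given $q$. We exclude this by expressing the rank through
an algebraic differential equation with the parameter $i\log q/\pi$, which is a
transcendental number. The combination of automorphisms of $\C$ with transcendence
theory is borrowed from Simpson's work on cohomology jump loci \cite{Si}.
Other Harish-Chandra series, and the Suzuki and Ree groups, are not treated here.

In \S1 we estimate $\dim\rho(E)^H$ when $\bS$ is regular. This case contains the
main ideas and already gives \eqref{let}. In \S2 we remove the regularity assumption
and deduce the Theorem.

\section{The inequality $\dim\rho(E)^H\ge\dim E^{N_H}$ for regular $\bS$}

For the structure theory used below see \cite{BT, St}.
Put $\a=X_*(\bA)\otimes\R$ and $\s=X_*(\bS)\otimes\R\subset\a$.
Let $\Phi\subset\a^*$ be the set of indivisible relative roots.
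For $\alpha\in\Phi$ let $U_\alpha\subset G$ be the root subgroup (it includes the
contribution of $2\alpha$), and let $q_\alpha=|U_\alpha|$.
The \emph{walls} of $\a$ are the hyperplanes $\Ker\alpha$. The walls of $\s$ are
those intersections $Z=\s\cap\Ker\alpha$ that differ from $\s$.
For a chamber $C$ of $\a$ or of $\s$, let $U_C$ be the group generated by the
$U_\alpha$ with $\alpha|_C>0$. It consists of the elements of $G$ contracted to $1$
by a one-parameter subgroup lying in $C$. For a subgroup $K\subset G$ write
$e(K)=|K|^{-1}\sum_{g\in K}g$, and put $e_C=e(U_C)$.
Modules over finite groups are given invariant Hermitian forms, so these
idempotents act as orthogonal projections.

The kernel of a relative root of $\bH$ is a wall of $\s$. For such a wall $Z$ let
$q^{d_Z}$ be the order of the corresponding root subgroup of $H$.
For the other walls of $\s$ put $d_Z=0$. Let $d(C',C)$ be the sum of the $d_Z$ over
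the walls separating two chambers $C,C'$ of $\s$.

Given a $G$-module $M$, put $\cM=\bigoplus_CM^{U_C}$, the sum over the chambers
of $\s$. The group $N_H$ acts on $\cM$ by the maps $h\colon M^{U_C}\to M^{U_{hC}}$.
This action commutes with the operator $R$ on $\cM$ whose blocks are
\begin{equation}\label{R}
R_{C'C}=q^{d(C',C)}e_{C'}\colon\ M^{U_C}\to M^{U_{C'}}.
\end{equation}
Consider the averaging and restriction maps
$$\theta\colon\cM\to M^H,\quad (m_C)\mapsto\sum_Ce(H)m_C,\qquad\quad
\psi\colon M^H\to\cM,\quad m\mapsto(e_Cm).$$
The device of pairing a restriction map with its adjoint Reynolds operator is used
by Joseph \cite{J} and Tevelev \cite[Lemma 1.1]{Te} for polynomial invariants.

\begin{lemma}\label{aver}
The rank of $\theta$ equals the rank of $R$ on $\cM^{N_H}$.
In particular, $\dim M^H$ is at least this rank.
\end{lemma}

\begin{proof}
The maps $\theta$ and $\psi$ are adjoint, so $\rk\theta=\rk\psi\theta$.
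Put $U^H_C=H\cap U_C$. This is the maximal unipotent subgroup of $H$ determined by $C$,
and its order $u$ does not depend on $C$. By the Bruhat decomposition, $H$ is the
disjoint union of the sets $U^H_{C'}hU^H_C$, $h\in N_H$, which have
$u\,[U^H_{C'}:U^H_{C'}\cap U^H_{hC}]=u\,q^{d(C',hC)}$ elements.
Hence for $m\in M^{U_C}$
$$e_{C'}e(H)m=\frac u{|H|}\sum_{h\in N_H}q^{d(C',hC)}e_{C'}hm.$$
So $\psi\theta$ is a positive multiple of the projection onto $\cM^{N_H}$ followed by $R$.
\end{proof}

We are going to realize $R$ as a matrix of analytic continuations, and need some
generalities. Let $V$ be a real vector space with a finite set of distinct linear
hyperplanes (walls) $Z=\Ker\lambda_Z$. Let $X\subset V_\C=V+iV$ be the complement of
their complexifications, and let $\cL$ be a local system on $X$.
For a chamber $C$, both $C+iV$ and $V+iC$ are convex subsets of $X$.
Put $\cL_C=\Gamma(C+iV,\cL)$ and define
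$$\beta_{C'C}\colon\cL_C\to\cL_{C'}$$
as continuation along a segment $[x,x']+iy$. Here $x\in C$, $x'\in C'$, and $y$ lies
strictly on the same side as $C$ of every wall separating $C$ from $C'$.
Such triples $(x,x',y)$ form a convex set, so the choice does not matter.
Let $\beta$ be the operator on $\bigoplus_C\cL_C$ with blocks $\beta_{C'C}$.
For $\cL$ of rank one it is the matrix of Varchenko \cite{Va}. We note two properties.
\begin{itemize}
\item[(a)] If no wall separates $C'$ from both $C$ and $C''$, then
$\beta_{C''C'}\beta_{C'C}=\beta_{C''C}$. Indeed, one vector $y\in C$ serves for all
three maps.
\item[(b)] Global sections of $\cL$ are the same as families $f_C\in\cL_C$ with
$\beta_{C'C}f_C=f_{C'}$ for all $C,C'$. Indeed, a loop in $X$ can be perturbed so that
its real part crosses one wall at a time, and each crossing gives $\beta_{C'C}$ or
$\beta_{CC'}^{-1}$. The same holds over the intersection of $X$ with a small ball around
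$x\in V$, if we use only the chambers whose closure contains $x$.
\end{itemize}

Our local systems will be the sheaves of solutions of equations
\begin{equation}\label{sys}
df=c\,\omega f,\qquad\omega=\sum_Z\Omega_Z\frac{d\lambda_Z}{\lambda_Z},
\qquad\omega\wedge\omega=0,
\end{equation}
where $c\in\C$, the function $f$ takes values in a Hermitian space $E$, and the
$\Omega_Z$ are Hermitian operators. For $x\in V_\C$ let $\omega_x$ be the part of
$\omega$ involving the walls through $x$, and let $\Omega_x$ be the sum of the
corresponding $\Omega_Z$. The next lemma is a standard fact about non-resonant equations.

\begin{lemma}\label{local}
Let $c\in i\R$ and $x\in V_\C$.

{\rm(i)} There is a unique holomorphic germ $F\colon(V_\C,x)\to GL(E)$ with $F(x)=1$
such that the substitution $f=Fg$ turns \eqref{sys} into $dg=c\,\omega_xg$.

{\rm(ii)} The solutions of \eqref{sys} that are single-valued near $x$ are exactly the
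functions $Fv$, where $v\in E$ is killed by $c\,\Omega_Z$ for all walls $Z$ through $x$.
\end{lemma}

\begin{proof}
Let $\xi$ be the Euler vector field centered at $x$. The form $\eta=\omega-\omega_x$ is
holomorphic at $x$, and $\eta(\xi)$ vanishes there. The substitution gives $dg=\omega'g$
with $\omega'=cF^{-1}\omega F-F^{-1}dF$. The necessary condition
$\omega'(\xi)=c\,\Omega_x$ reads
$$\xi F-c[\Omega_x,F]=c\,\eta(\xi)F.$$
Since $c\ad\Omega_x$ is skew-Hermitian, $k-c\ad\Omega_x$ has an inverse of norm at most
$1/k$ for $k\ge1$. So this equation determines the Taylor series of $F$ recursively, and
the series converges by the method of majorants. For this $F$, contracting
$d\omega'=\omega'\wedge\omega'$ with $\xi$ shows that the Lie derivative of $\omega'$
along $\xi$ is $c[\Omega_x,\omega']$. Expand $\omega'=c\,\omega_x+\sum_{k\ge1}\omega'_k$,
with $\omega'_k$ homogeneous of degree $k$. Then $(k-c\ad\Omega_x)\omega'_k=0$, so
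$\omega'_k=0$. This proves (i).

If just one wall $Z$ passes through $x$, the solutions are $F\lambda_Z^{c\Omega_Z}v$.
As $2\pi ic\,\Omega_Z$ is Hermitian, such a solution is single-valued only if
$c\,\Omega_Zv=0$, and then it is holomorphic at $x$. By Hartogs' theorem, a single-valued
solution $f$ is therefore holomorphic at $x$ for arbitrary $x$. The Taylor components of
$g=F^{-1}f$ satisfy $kg_k=c\,\Omega_xg_k$. So $g$ is a constant $v$, and
$c\,\omega_xv=0$. The converse is clear.
\end{proof}

We return to the group. For $u\in U_\alpha\setminus\{1\}$ the set
$U_{-\alpha}uU_{-\alpha}$ contains a unique element $m(u)$ of $N$. It lies over the
reflection $s_\alpha$. Let $N_\alpha\subset N$ be the preimage of $\{1,s_\alpha\}$, and put
$$\kappa_\alpha=\frac1{q_\alpha-1}\sum_{u\in U_\alpha\setminus\{1\}}m(u)\in\Q[N_\alpha].$$
This element is Hermitian, since $m(u^{-1})=m(u)^{-1}$, and
$n\kappa_\alpha n^{-1}=\kappa_{n\alpha}$ for $n\in N$. In particular it commutes with $T$.
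A $T$-conjugacy class in $N_\alpha\setminus T$ is a full conjugacy class of $N_\alpha$.
So $\kappa_\alpha$ is central in $\C[N_\alpha]$, and $\kappa_{-\alpha}=\kappa_\alpha$.
Define $\sigma_\alpha$, as a function of $\kappa_\alpha$, to be the positive root of
$$q_\alpha\sigma^2=1+(q_\alpha-1)\kappa_\alpha\sigma,$$
and put $\Omega_\alpha=-\log_q\sigma_\alpha$.

\begin{lemma}\label{rat}
$\Omega_\alpha\in\Q[N_\alpha]$.
\end{lemma}

\begin{proof}
The group generated by $U_{\pm\alpha}$ is a central quotient of $SL_2(r)$ or $SU_3(r)$,
where $r$ is a power of $q$, and $q_\alpha=r$ or $r^3$ respectively. We compute in
these groups, taking for $U_\alpha$ the upper unitriangular matrices. If $b$ is the upper
right entry of $u\ne1$, then $m(u)$ is the antidiagonal element with the same upper right
entry. So $m(u)=h(b)m_1$, where $m_1$ is fixed and $h$ is a homomorphism from $\F_r^*$,
respectively $\F_{r^2}^*$, to $T$. It follows that the eigenvalues of
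$\kappa_\alpha^2=\kappa_\alpha\kappa_\alpha^*$ have the form
$(q_\alpha-1)^{-2}|\sum_u\vartheta(b)|^2$, where $\vartheta$ is a multiplicative character.

For $SL_2$ the sum is $r-1$ or $0$. For $SU_3$ the elements $u\ne1$ correspond to pairs
$(a,b)$ with $a^{r+1}+b+b^r=0$, $b\ne0$, and the sum is
$$(r+1)\sum_{b\ne0}\vartheta(b)-r\sum_{b\ne0,\ b+b^r=0}\vartheta(b).$$
The last summation is over a coset of $\F_r^*$, so the absolute value of this expression is
$r^3-1$, $r(r-1)$ or $0$. Thus the eigenvalues of $\kappa_\alpha$ are among
$1$, $0$, $-1$ and, for $SU_3$, $\pm r(r-1)/(r^3-1)$. The corresponding eigenvalues of
$\sigma_\alpha$ are $1$, $q_\alpha^{-1/2}$, $q_\alpha^{-1}$, $r^{-1}$, $r^{-2}$.
These are rational powers of $q$. By interpolation, $\Omega_\alpha$ is a polynomial in
$\kappa_\alpha$ with rational coefficients.
\end{proof}

Let $\sigma'_\alpha=(q_\alpha\sigma_\alpha)^{-1}$; it is obtained from $\sigma_\alpha$ by
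replacing $\kappa_\alpha$ with $-\kappa_\alpha$. For $0\le t\le1$ put
$\delta_\alpha(t)=\sigma_\alpha^t-(\sigma'_\alpha)^t$. This is an odd real polynomial in
$\kappa_\alpha$, so it is supported on $N_\alpha\setminus T$. We have
\begin{equation}\label{quad}
\sigma_\alpha^{2t}=q_\alpha^{-t}+\sigma_\alpha^t\delta_\alpha(t),\qquad
\delta_\alpha(0)=0,\qquad\delta_\alpha(1)=(1-q_\alpha^{-1})\kappa_\alpha.
\end{equation}
Let $D_0$ be the chamber of $\a$ with $U_{D_0}=U$, and let $\ell$ be the corresponding length
function, pulled back to $N$. Define an algebra $\cY_t$ by generators $\tau(n)$, $n\in N$,
with $\tau(1)=1$, and relations
\begin{align}
\tau(n)\tau(n')&=\tau(nn')&&\text{if }\ell(nn')=\ell(n)+\ell(n'),\label{Y1}\\
\tau(n^{-1})\tau(n)&=q_\alpha^{-t}+\tau(\delta_\alpha(t))&&
\text{if $\alpha$ is simple and }n\in N_\alpha\setminus T,\label{Y2}
\end{align}
where $\tau$ is extended linearly. The span of the $\tau(n)$ is stable under left
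multiplication by the generators of length $\le1$, so it is all of $\cY_t$.
Clearly $\cY_0=\C[N]$. Further, put $e=e(U)$. The elements $ene$ form a basis of
$e\C[G]e$ and satisfy \eqref{Y1}. For $n$ as in \eqref{Y2},
$$en^{-1}ene=e\,e(U_{-\alpha})\,e=q_\alpha^{-1}e+(1-q_\alpha^{-1})e\kappa_\alpha e.$$
Hence $\cY_1=e\C[G]e$; this is the presentation of \cite{Yo}.

For an $N$-module $E$ consider the $E$-valued equation on $\a_\C$
\begin{equation}\label{KZ}
df=c\,\omega_Gf,\qquad\omega_G=\sum_{\alpha\in\Phi/\pm}\Omega_\alpha\frac{d\alpha}\alpha.
\end{equation}
By Kohno's criterion (see \cite[\S4]{BMR}), $\omega_G\wedge\omega_G=0$ provided that for each
intersection of walls of codimension two, the sum of the residues along the walls containing
it commutes with each summand $\Omega_\alpha$. This holds because the sum is invariant
under conjugation by $N_\alpha$. Let $\cL$ be the sheaf of solutions. The formula
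$(nf)(z)=nf(n^{-1}z)$ defines maps $n\colon\cL_D\to\cL_{nD}$ compatible with $\beta$. Set
$$c_q=\frac{i\log q}\pi,\qquad\text{so that}\quad e^{\pi ic_q}=q^{-1}.$$
For $W$-modules the following construction is due to Cherednik \cite{Ch}; see also \cite{BMR}.

\begin{lemma}\label{mon}
Let $c=tc_q$, $0\le t\le1$. The operators $\tau(n)=\beta_{D_0,nD_0}\circ n$ make
$\cL_{D_0}$ a $\cY_t$-module $E(t)$, which depends continuously on $t$, and $E(0)=E$.
The algebra $\cY_t$ is semisimple, and $E\mapsto E(t)$ is a bijection on isomorphism
classes of irreducible modules.
\end{lemma}

\begin{proof}
Relation \eqref{Y1} follows from (a). Let $\alpha$ be simple and let $x$ be a general point
of the face of $D_0$ in $\Ker\alpha$. By uniqueness, the germ $F$ of Lemma \ref{local}
satisfies $F(nz)=nF(z)n^{-1}$ for $n\in N_\alpha$. For $D=D_0$ and $D=s_\alpha D_0$,
identify $v\in E$ with the element of $\cL_D$ equal to $F|\alpha|^{c\Omega_\alpha}v$ on $D$
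near $x$. Then $n\in N_\alpha$ acts by $v\mapsto nv$, and both maps $\beta$ between these two
chambers become $e^{\pi ic\Omega_\alpha}=\sigma_\alpha^t$. So $\tau(n)=\sigma_\alpha^tn$ for
$n\in N_\alpha\setminus T$, and \eqref{Y2} follows from \eqref{quad}.
Evaluation at a fixed point of $D_0$ shows continuity in $t$, and that $E(0)=E$.

Let $\varphi\colon E(t)\to E'(t)$ be a $\cY_t$-homomorphism. It commutes with $T$, so we may
put $\varphi_{nD_0}=n\varphi n^{-1}$. These maps commute with $N$ and with the
$\beta_{D_0,nD_0}$, hence with all $\beta_{D'D}$. By (b) they give an $N$-equivariant morphism
of local systems. This is a single-valued solution of the equation of type \eqref{sys} on
$\Hom(E,E')$ with residues $g\mapsto\Omega_\alpha g-g\Omega_\alpha$.
By Lemma \ref{local}(ii) at $x=0$, where $F=1$, it is constant.
Thus $\Hom_{\cY_t}(E(t),E'(t))=\Hom_N(E,E')$.

We check next that $E(t)$ is semisimple. On real chambers $c\,\omega_G$ is skew-Hermitian, so
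$\langle f(x),f'(x)\rangle$ does not depend on $x\in D$ and defines a Hermitian form on $\cL_D$.
Letting $x$ tend to the wall, we see that the identifications $E\simeq\cL_D$ above are
isometries. So $\tau(n)^*=\tau(n^{-1})$ for $\ell(n)\le1$, which gives semisimplicity.
Therefore the irreducible $E$ give pairwise non-isomorphic irreducible modules $E(t)$.
The squares of their dimensions add up to $|N|\ge\dim\cY_t$, and the lemma follows.
\end{proof}

We define $\rho(E)=\C[G]e\otimes_{\cY_1}E(1)$, so that $\rho(E)^U=E(1)$.
The characters $n\mapsto\operatorname{tr}\tau(n)$ of the irreducible $E(t)$ are linearly
independent and continuous in $t$. Hence any continuous family of $\cY_t$-modules starting at
$E$ consists of modules isomorphic to $E(t)$. In other words, $\rho$ is the labelling given by
Tits deformation along $0\le t\le1$. If $T$ acts trivially, \eqref{Y2} says that
$q_\alpha^t\tau(s_\alpha)$ satisfies the Hecke relation with parameter $q_\alpha^t$. So for
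$W$-modules we get the usual labelling, with the positive square root of $q$.
It also follows that $\rho$ respects outer tensor products. Since the relations are real,
$\rho$ respects complex conjugation, and hence duality. Thus
\begin{equation}\label{comp}
\rho_{G\times G'}(E\boxtimes E')\simeq\rho_G(E)\boxtimes\rho_{G'}(E'),\qquad
\rho(E^*)\simeq\rho(E)^*.
\end{equation}

Now let $c=c_q$ and $M=\rho(E)$. Let $\phi_{D_0}\colon\cL_{D_0}\to M^U$ be the identification
of $\cY_1$-modules, and put $\phi_{nD_0}=n\phi_{D_0}n^{-1}$. We obtain isomorphisms commuting
with $N$,
\begin{equation}\label{phi}
\phi_D\colon\cL_D\to M^{U_D},\qquad\text{such that}\quad\phi_{D'}\beta_{D'D}=e_{D'}\phi_D.
\end{equation}
Indeed, by equivariance it suffices to take $D'=D_0$, $D=nD_0$, and then the equality says that
$\tau(n)$ corresponds to $ene$.

So we have to study the rank of $\beta$. Consider again an arbitrary arrangement in $V$ and a
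local system $\cL$ on $X$. Let $\nu=\dim V$ and let $j\colon X\to V_\C$ be the inclusion.
The walls divide $V$ into relatively open cones $Y$, the \emph{faces}. Choose a point $x_Y$ in each.
The relation between $\beta$ and intersection cohomology goes back to Finkelberg and
Schechtman \cite{FS}, and the exact functor in the next proof is that of Kapranov and
Schechtman \cite{KS}. We give the argument in the form that we need.

\begin{lemma}\label{rank}
Let $\cF=j_{!*}(\cL[\nu])$ be the intermediate extension. Then
$$\rk\beta=\sum_Y(-1)^{\dim Y}\chi(\cF_{x_Y}),$$
where $\chi$ is the Euler characteristic of the stalk.
\end{lemma}

\begin{proof}
We use the contraction lemma \cite[Prop.~3.7.5]{KaS}: if $p$ is the projection of a real vector
bundle and $o$ its zero section, then $Rp_*\simeq o^{-1}$ and $Rp_!\simeq o^!$ on complexes whose
cohomology is locally constant along the orbits of $\R_{>0}$. Let $\mathcal G$ be a bounded complex on
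$V_\C$ whose cohomology sheaves are constant on all sets $Y+iY'$. Applying this lemma to
$V_\C\to iV$ and then to $iV\to\{0\}$, we get natural isomorphisms
\begin{equation}\label{hyp}
\Psi(\mathcal G):=R\Gamma_V(V_\C,\mathcal G)\simeq R\Gamma_{\{0\}}(iV,\mathcal G|_{iV})
\simeq R\Gamma_c(iV,\mathcal G|_{iV}).
\end{equation}
In particular this applies if $\mathcal G$ is perverse and constructible with respect to the
stratification defined by the complexified walls. The cells $Y$ and $iY$ lie in one stratum, of
complex dimension $\dim Y$, where the stalks of such $\mathcal G$ are in degrees $\le-\dim Y$.
So $\Psi(\mathcal G)$ lies in degrees $\le0$, and its Euler characteristic is
$\sum_Y(-1)^{\dim Y}\chi(\mathcal G_{x_Y})$. By Verdier duality $\Psi(\mathcal G)$ is dual to
$R\Gamma_c(V,\mathbb D\mathcal G|_V)$, which lies in degrees $\le0$ for the same reason.
Hence on these perverse sheaves $\Psi$ is concentrated in degree $0$, and is exact.

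Put $\cK=\cL[\nu]$. As $j$ is affine, $j_!\cK$ and $Rj_*\cK$ are perverse, and $\cF$ is the image of
the first in the second. So the right side of our formula is the rank of
$\Psi(j_!\cK)\to\Psi(Rj_*\cK)$. To compute this map, let $a_C$ and $b_C$ be the inclusions of
$V+iC$ and $C+iV$ in $V_\C$, and consider
$$\bigoplus_Ca_{C!}\cK\longrightarrow j_!\cK\longrightarrow Rj_*\cK\longrightarrow
\bigoplus_{C'}Rb_{C'*}\cK.$$
The first arrow is an isomorphism over $iV$, so $\Psi$ makes it an isomorphism by \eqref{hyp}.
The last arrow becomes an isomorphism by excision, since $V\cap X$ is the union of the chambers.
The local system $\cL$ is constant on $V+iC$ and on $C'+iV$, with spaces of sections identified with
$\cL_C$ and $\cL_{C'}$. On the intersection $C'+iC$ these trivializations differ by $\beta_{C'C}$.
By adjunction, the component $a_{C!}\cK\to Rb_{C'*}\cK$ is therefore the tensor product of
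$\beta_{C'C}$ with the composition
$$a_{C!}\C[\nu]\longrightarrow\C_{V_\C}[\nu]\longrightarrow Rb_{C'*}\C[\nu].$$
Under $\Psi$ these two arrows become the isomorphisms of one-dimensional spaces
$H^\nu_c(iC)\to H^\nu_c(iV)$ and $H^\nu_V(V_\C)\to H^\nu_{C'}(C'+iV)$.
Thus our map is identified with $\beta$.
\end{proof}

\begin{lemma}\label{trans}
Suppose that in \eqref{sys}, in suitable bases, the forms $\lambda_Z$ have rational coefficients and
the $\Omega_Z$ have algebraic entries. Let a finite group $\Gamma$ act linearly on $V$ and $E$,
permuting the walls, so that $\gamma\Omega_Z\gamma^{-1}=\Omega_{\gamma Z}$. Let $\beta(c)$ be the
operator attached to the sheaf of solutions of \eqref{sys}. Then the rank of $\beta(c)$ on
$(\bigoplus_C\cL_C)^\Gamma$ is the same for all transcendental $c$, and it is at least $\dim E^\Gamma$.
\end{lemma}

\begin{proof}
First we treat the total rank. Let $\mathcal E_c$ be the algebraic $\mathcal D$-module
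$\mathcal O_X\otimes E$ with the connection $d-c\,\omega$. It is regular, since the pull-back of
$\omega$ to any curve has only simple poles on the smooth completion. Let $\mathcal N_c$ be its minimal
extension to the affine space $V_\C$, that is, the holonomic extension with no non-zero submodules or
quotients supported on the walls. By the Riemann--Hilbert correspondence \cite[Ch.~7]{HTT}, the de Rham
functor is an equivalence from regular holonomic modules to perverse sheaves, and on regular holonomic
complexes it commutes with duality and inverse images. So it sends $\mathcal N_c$ to the sheaf $\cF$ of
Lemma \ref{rank}, and $\chi(\cF_x)$ is the Euler characteristic of the corresponding algebraic inverse
image of $\mathcal N_c$ at the point $x$.

An automorphism $g$ of $\C$ over $\overline\Q$ acts semilinearly on the Weyl algebra of $V_\C$.
It carries $\mathcal E_c$ to $\mathcal E_{g(c)}$, hence $\mathcal N_c$ to $\mathcal N_{g(c)}$, and it
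preserves the ideal of any rational point $x$. So the numbers $\chi(\cF_x)$ at rational points are the same
for $c$ and $g(c)$. The points $x_Y$ can be chosen rational, and any two transcendental numbers are related
by such a $g$. By Lemma \ref{rank}, $\rk\beta(c)$ is the same for all transcendental $c$.

Now choose points $x_C\in C$ with $\gamma x_C=x_{\gamma C}$; this is possible since chambers are convex.
Evaluation at these points identifies $\bigoplus_C\cL_C$ with $\bigoplus_CE$. Here the action of $\Gamma$ is
independent of $c$, and $\beta(c)$ is an entire function of $c$ commuting with $\Gamma$.
Write $\rk\beta(c)=r'(c)+r''(c)$, where $r'$ and $r''$ are the ranks on the invariants and on the sum of
the other isotypic components. Both are maximal outside a discrete subset of $\C$, hence at some
transcendental point. Since their sum is constant on transcendental points, both are maximal at every
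such point. In particular $r'(c)\ge r'(0)$. All blocks of $\beta(0)$ are identity maps, so its image is the
diagonal copy of $E$, and $r'(0)=\dim E^\Gamma$.
\end{proof}

Suppose now that $\bS$ is regular, and let $M=\rho(E)$. No root vanishes on $\s$, so each chamber $C$ of
$\s$ lies in a unique chamber $D$ of $\a$, and $U_C=U_D$. For a wall $Z$ of $\s$ let $\lambda_Z$ be a
primitive character of $\bS$ with kernel $Z$. The group $N_H$ permutes these characters up to sign.
Consider on $\s_\C$ the equation \eqref{sys} with the form
\begin{equation}\label{tw}
\omega=\omega_G|_{\s_\C}-\sum_Zd_Z\frac{d\lambda_Z}{\lambda_Z}.
\end{equation}
By Lemma \ref{rat}, and because $E$ can be realized over $\overline\Q$, it satisfies the assumptions of
Lemma \ref{trans} with $\Gamma=N_H$. Its solutions on a chamber $C$ are the restrictions of solutions of
\eqref{KZ}, multiplied by the $N_H$-invariant function $\prod_Z|\lambda_Z|^{-cd_Z}$.
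This factor multiplies $\beta_{C'C}$ by $e^{-\pi ic\,d(C',C)}$, which is $q^{d(C',C)}$ for $c=c_q$.
So by \eqref{R} and \eqref{phi}, the operator $\beta(c_q)$ is identified $N_H$-equivariantly with $R$.

The Gelfond--Schneider theorem says that $e^{\pi ic}$ is transcendental whenever $c$ is algebraic and not
rational. Since $c_q\notin\R$ and $e^{\pi ic_q}=q^{-1}$, the number $c_q$ is transcendental.
Lemmas \ref{aver} and \ref{trans} now give
$$\dim\rho(E)^H\ge\dim E^{N_H}.$$
For the diagonal $\bG\subset\bG^k$, in view of \eqref{comp}, this proves \eqref{let}.

\begin{remark}
Let $\bG$ be split and let $E_1,\dots,E_k$ be irreducible $W$-modules. For $\bG\subset\bG^k$ the residue of
\eqref{tw} along $\Ker\alpha$ is $\frac12\sum_i(1-s_\alpha^{(i)})-1$, where $s_\alpha^{(i)}$ acts on the
factor $E_i$. It does not involve $q$. So the proof shows that the $G$-averages of the vectors of
$\rho(E_1)^B\otimes\dots\otimes\rho(E_k)^B$ span a space whose dimension is \emph{independent of $q$} and is at
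least the right side of \eqref{let}. Now the $\rho(E_i)$-isotypic functions on $G/B$ are spanned by matrix
coefficients of vectors of $\rho(E_i)^B$. Hence the form $\sum_{x\in G/B}f_1(x)\cdots f_k(x)$ on these isotypic
components either vanishes for all $q$ or is non-zero for all $q$. The latter happens whenever
$(E_1\otimes\dots\otimes E_k)^W\ne0$.
\end{remark}

\section{The inclusion $\rho_H(E^{N_0})\subset\rho_G(E)$}

Let $\bS$ be arbitrary, let $M=\rho(E)$, and put $\Phi_0=\{\alpha\in\Phi:\alpha|_\s=0\}$.
The group $L'$ is generated by the $U_\alpha$, $\alpha\in\Phi_0$, and $N_0$ is generated by the
corresponding elements $m(u)$. For a chamber $C$ of $\s$ put $Q_C=L'U_C$. This group is generated by the $U_D$,
where $D$ runs over the chambers of $\a$ whose closure contains $C$.
Redefine $\cM$, $R$, $\theta$ and $\psi$ using $Q_C$ and $e(Q_C)$ in place of $U_C$ and $e_C$.

\begin{lemma}\label{aver2}
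$\dim M^H$ is at least the rank of $R$ on $\cM^{N_H}$.
\end{lemma}

\begin{proof}
We still have $U^H_C\subset Q_C$ and $hQ_Ch^{-1}=Q_{hC}$ for $h\in N_H$. Nothing else about these groups
was used in the computation of $\psi\theta$ in Lemma \ref{aver}.
\end{proof}

The new difficulty is that $\s_\C$ may lie in the singular locus of \eqref{KZ}.
Let $X_\s$ be the complement of the walls in $\s_\C$, and put
$$\omega^0=\sum_{\alpha\in(\Phi\setminus\Phi_0)/\pm}\Omega_\alpha\frac{d\alpha}\alpha\Big|_{X_\s}.$$
The group $N_0$ fixes $\s$ pointwise, so it commutes with the residues of $\omega^0$.
We may therefore regard $\omega^0$ as a form with values in $\operatorname{End}(E^{N_0})$.
If $h=gn\in N_H$ with $g\in L'$, $n\in N$, then $h$ and $n$ act in the same way on $\s$, on $E^{N_0}$ and on $\cM$.
In particular, $\omega^0$ is $N_H$-equivariant. We need the following substitute for \eqref{phi}.

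\begin{claim}
We have $\omega^0\wedge\omega^0=0$. If $\cL^0$ is the sheaf of $E^{N_0}$-valued solutions of
$df=c_q\omega^0f$ on $X_\s$, then there are isomorphisms $\phi_C\colon\cL^0_C\to M^{Q_C}$ that commute with $N_H$
and satisfy $\phi_{C'}\beta_{C'C}=e(Q_{C'})\phi_C$.
\end{claim}

\begin{proof}
Take $c=c_q$ in \eqref{KZ}. A vector is killed by $\Omega_\alpha$ if and only if it is fixed by $\kappa_\alpha$.
Since $\kappa_\alpha$ is the average of the unitary operators $m(u)$, this means that it is fixed by all of them.
Hence $\bigcap_{\alpha\in\Phi_0}\Ker\Omega_\alpha=E^{N_0}$.

Let $x\in X_\s$. The roots vanishing at $x$ are those of $\Phi_0$. By Lemma \ref{local}, the solutions of
\eqref{KZ} that are single-valued near $x$ are holomorphic at $x$, and evaluation at $x$ identifies them with
$E^{N_0}$. The roots of $\Phi_0$ do not enter the equations for derivatives in the directions of $\s$.
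So these solutions restrict to solutions of $df=c_q\omega^0f$, with arbitrary initial value in $E^{N_0}$.
This proves that $\omega^0\wedge\omega^0=0$. It also shows that every germ of $\cL^0$ extends uniquely to a
holomorphic germ on $\a_\C$ satisfying \eqref{KZ}. By uniqueness, this extension commutes with continuation
along paths in $X_\s$.

Now take $x\in C$. By (b) and \eqref{phi}, a solution of \eqref{KZ} that is single-valued near $x$ is the same as
a family of vectors $m_D\in M^{U_D}$, indexed by the chambers with $x\in\overline D$, such that $e_{D'}m_D=m_{D'}$
for all $D,D'$. The $e_D$ are orthogonal projections, so all $m_D$ have the same norm, and therefore coincide.
Such a family is thus a single vector of $\bigcap_DM^{U_D}=M^{Q_C}$. This defines $\phi_C$. It does not depend on
$x\in C$, and it commutes with $N_H$ because the $\phi_D$ commute with $N$.

Finally, let $x\in C$, $x'\in C'$. The map $\beta_{C'C}$ is continuation along the broken line through
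$x$, $x+ix$, $x'+ix$, $x'$ in $X_\s$. Translate it by a small regular vector $\varepsilon\in\a$, and let $D$, $D'$ be the
chambers containing $x+\varepsilon$, $x'+\varepsilon$. No root of $\Phi_0$ separates $D$ from $D'$, so the translated
path computes $\beta_{D'D}$. By \eqref{phi} we get $\phi_{C'}\beta_{C'C}=e_{D'}\phi_C$. Apply $e(Q_{C'})$ to both sides.
The left side does not change, and $e(Q_{C'})e_{D'}=e(Q_{C'})$.
\end{proof}

Replace $\omega_G|_{\s_\C}$ by $\omega^0$ in \eqref{tw}. The resulting $E^{N_0}$-valued equation satisfies the
assumptions of Lemma \ref{trans} with $\Gamma=N_H$. As in \S1, the scalar part multiplies $\beta_{C'C}$ by
$q^{d(C',C)}$ at $c=c_q$, so the Claim identifies $\beta(c_q)$ with $R$. Lemmas \ref{aver2} and \ref{trans} give
\begin{equation}\label{inv}
\dim\rho_G(E)^H\ge\dim(E^{N_0})^{N_H}.
\end{equation}

Let $E'$ be an irreducible $N_H$-module. Apply \eqref{inv} to the diagonal embedding $\bH\subset\bG\times\bH$, the
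maximal split torus $\bA\times\bS$, and the module $E\boxtimes E'^*$. The centralizer of $\bS$ in $\bH$ is a torus,
so the groups $L'$ and $N_0$ are the same as before. Using \eqref{comp} we obtain
$$\dim\Hom_H\bigl(\rho_H(E'),\rho_G(E)\bigr)\ge\dim\Hom_{N_H}(E',E^{N_0}).$$
The modules $\rho_H(E')$ are irreducible and pairwise non-isomorphic, so the Theorem follows.\qed

\end{document}
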